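\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ux}{\underline x}
\newcommand{\uy}{\underline y}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\title[The product formula for Heckman-Opdam polynomials]{An elementary proof of the product formula for Heckman-Opdam polynomials of type $BC$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the product formula of Remling and R\"osler for three continuous series of Heckman-Opdam polynomials of type $BC$. The integral operator in the formula is symmetric, by a reflection of a matrix ball, and it is triangular for the dominance order. Hence the polynomials are its eigenfunctions. The argument covers the whole parameter range and treats the real, complex and quaternionic series together. It uses neither symmetric spaces nor Carlson's theorem. The associated hypergroups on the alcove are obtained directly as well.
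\end{abstract}

\maketitle

\section{Introduction}

Explicit positive product formulas for Heckman-Opdam polynomials of higher rank are rare outside the cases which come from symmetric spaces. Remling and R\"osler \cite[Theorem 4.4]{RR} found such a formula for the root system $BC_q$ and the multiplicities
\[
m_\mu=(2\mu-dq,\,d-1,\,d),\qquad d\in\{1,2,4\},\quad \Re\mu>d(q-\tfrac12).
\]
For real $\mu$ they deduced that the polynomials are the characters of a hypergroup. Their result is the compact counterpart of \cite{Ro10}, and for $q=1$ it is a case of Koornwinder's formula \cite{Ko}.

The proof in \cite{RR} begins with the discrete values $\mu=pd/2$ which belong to compact Grassmannians. There it uses a Cartan decomposition, the distribution of a corner of a Haar unitary matrix, the classification of spherical representations (with a separate discussion over $\RR$), and the identification of spherical functions with Heckman-Opdam polynomials. The other values of $\mu$ are reached by Carlson's theorem. This requires growth estimates, which rest on the rationality of the coefficients in $\mu$ and on the asymptotics of the $c$-function. The later extensions \cite{V,RV} proceed in the same way, and we know of no other proof in higher rank.

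In the present paper we fix a real $\mu$ and work from the definition of the polynomials by orthogonality. Write the formula as $T_yR_\lambda=R_\lambda(y)R_\lambda$ with an explicit integral operator $T_y$. A change of variables shows that $T_y$ is symmetric, and a count of frequencies shows that it is triangular. So $R_\lambda$ is an eigenfunction, and the eigenvalue is read off at the origin. Beyond linear algebra, this uses only the Jacobian of the singular value decomposition. For non-real $\mu$, where the polynomials are defined by analytic continuation, the identity theorem suffices.

This strategy is due to Carlen, Geronimo and Loss \cite{CGL}, who applied it to Jacobi polynomials in one variable. Their idea of obtaining the operator from a symmetry of a larger space was developed for the deltoid by Bakry and Zribi \cite{BZ} and for the simplex by Bakry and Mbarki \cite{BM}. The use of symmetric triangular operators is also standard for polynomials associated with root systems, see \cite{HS,M}. Our contribution consists of Lemmas \ref{symmetric} and \ref{triangular}, which make the strategy work for $BC_q$.

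The paper is organised as follows. Section \ref{sec_poly} contains the definition of the polynomials, and Section \ref{sec_matrix} the classical facts about matrices which we need. The product formula is proved in Section \ref{sec_product}. Section \ref{sec_rankone} compares the argument with the one-variable case, and Section \ref{sec_hyper} treats the hypergroups.

\section{Fundamentals of Heckman-Opdam polynomials}\label{sec_poly}

We use the conventions of \cite{RR}; the general theory is in \cite{HS}. Fix $q\ge1$ and $\FF\in\{\RR,\CC,\HH\}$, and put
\[
d=\dim_\RR\FF,\qquad \gamma=d(q-\tfrac12)+1,\qquad H=\{\mu\in\CC:\Re\mu>\gamma-1\}.
\]
The positive roots of $BC_q$ are $e_k$, $2e_k$ and $e_k\pm e_l$ $(k<l)$. Their multiplicities are the three entries of $m_\mu$, in this order. The Weyl group $W$ consists of the signed permutations, the weight lattice is $P=2\ZZ^q$, and the dominant weights form the set $P^+=\{\lambda\in P:\lambda_1\ge\dots\ge\lambda_q\ge0\}$. The dominance order on $P$ is
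\[
\nu\preceq\lambda\iff \nu_1+\dots+\nu_k\le\lambda_1+\dots+\lambda_k\quad(1\le k\le q).
\]
For $\lambda\in P^+$ let $\cT_\lambda$ be the span of the exponentials $e^{i\langle\nu,x\rangle}$ with $\nu\in P$, $\nu\preceq\lambda$. Since the order is compatible with addition,
\begin{equation}\label{additive}
\cT_\lambda\,\cT_{\lambda'}\subseteq\cT_{\lambda+\lambda'}.
\end{equation}
A dominant weight is the largest element of its $W$-orbit. So the space $\cT_\lambda^W$ of $W$-invariant elements of $\cT_\lambda$ has as a basis the finitely many orbit sums
\[
M_\nu(x)=\sum_{\eta\in W\nu}e^{i\langle\eta,x\rangle},\qquad \nu\in P^+,\ \nu\preceq\lambda .
\]
We identify $W$-invariant, $\pi\ZZ^q$-periodic functions on $\RR^q$ with functions on the alcove
\[
A_0=\{x\in\RR^q:\tfrac\pi2\ge x_1\ge\dots\ge x_q\ge0\}.
\]

Let $\mu\in H$ be real. Since $\sin(s+t)\sin(s-t)=\cos^2t-\cos^2s$, the Heckman-Opdam measure $\prod_{\alpha>0}|2\sin\langle\alpha,x\rangle|^{m_\alpha}dx$ on $A_0$ is a constant multiple of
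\begin{equation}\label{weight}
d\omega_\mu(x)=J(x)\prod_{k}(\sin x_k)^{2\mu-dq+d-1}\,dx,
\end{equation}
where
\[
J(x)=\prod_k(\cos x_k)^{d-1}\prod_{k<l}|\cos^2x_k-\cos^2x_l|^d .
\]
Put $\langle f,g\rangle_\mu=\int_{A_0}f\,\overline g\,d\omega_\mu$. The Heckman-Opdam polynomial $P_\lambda^\mu$ is the unique element of $\cT_\lambda^W$ which has coefficient $1$ at $M_\lambda$ and is orthogonal to all $M_\nu$ with $\nu\prec\lambda$. Its normalized version is
\[
R_\lambda^\mu=P_\lambda^\mu/P_\lambda^\mu(0).
\]
For non-real $\mu\in H$, one defines $R_\lambda^\mu$ by analytic continuation of the coefficients. Both $P^\mu_\lambda(0)\ne0$ and the existence of this continuation will come out of our proof. In hypergeometric notation, $R_\lambda^\mu(x)=F_{BC_q}(\lambda+\rho_\mu,m_\mu;ix)$, see \cite[Section 4.4]{HS}. We shall not need this description.

\section{The matrix ball and singular values}\label{sec_matrix}

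Let $U_q=U(q,\FF)$ be the unitary group and $U_0(q,\FF)$ its identity component, each with its normalized Haar measure. Matrix spaces carry Lebesgue measure, $\|\cdot\|$ is the operator norm, and
\[
D_q=\{w\in M_q(\FF):\|w\|<1\}.
\]
We write $\Delta$ for the determinant, taken in the sense of Dieudonn\'e if $\FF=\HH$. It is multiplicative, and for a positive definite matrix $G$ it is the product of the eigenvalues. The map $z\mapsto Gz$ of $\FF^q$ then has real Jacobian $\Delta(G)^d$. Note also that $\Delta(I-w^*w)=\Delta(I-ww^*)$ on $D_q$.

For $x\in\RR^q$ put $\ux=\diag(x_1,\dots,x_q)$. For $a\in\overline{D_q}$ let
\[
\theta(a)=\arccos(\operatorname{spec}_s a)
\]
be the point $x\in A_0$ for which $\cos x_1,\dots,\cos x_q$ are the singular values of $a$. The map $\theta$ is continuous, and $\theta(uav)=\theta(a)$ for $u,v\in U_q$.

The singular value decomposition $a=u\,\underline c\,v$ in $M_q(\FF)$ has Jacobian proportional to $\prod_kc_k^{d-1}\prod_{k<l}|c_k^2-c_l^2|^d$; see \cite[Chapter 3]{F} or \cite[Proposition A.11]{I}. With $c_k=\cos x_k$, this says that there is a constant $C>0$ such that for all nonnegative or integrable $h$,
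\begin{equation}\label{svd}
\int_{D_q}h(a)\,da=C\int_{A_0}\int_{U_q}\int_{U_q}h(u\cos\ux\;v)\,du\,dv\;J(x)\prod_k\sin x_k\;dx .
\end{equation}

The normalizing constant in the product formula is the classical integral
\begin{equation}\label{kappa}
\kappa_\mu=\int_{D_q}\Delta(I-w^*w)^{\mu-\gamma}\,dw
=\pi^{dq^2/2}\prod_{j=0}^{q-1}\frac{\Gamma(\mu-d(q+j)/2)}{\Gamma(\mu-dj/2)} .
\end{equation}
To evaluate it, write $w=(z,(I-zz^*)^{1/2}w')$ with first column $z$, and repeat this with $w'$. One obtains the product of the integrals of $(1-|z|^2)^{\mu-\gamma+dj/2}$, $0\le j<q$, over the unit ball of $\FF^q$. We only need that $\kappa_\mu$ converges absolutely and has no zeros in $H$.

\section{The product formula}\label{sec_product}

For $x,y\in\RR^q$, $v\in U_q$ and $w\in\overline{D_q}$ put
\begin{equation}\label{defX}
X(x,y,v,w)=\cos\ux\;v\cos\uy-\sin\ux\;w\sin\uy
=S_x^*\begin{pmatrix}v&0\\0&-w\end{pmatrix}S_y,
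\end{equation}
where $S_x=\binom{\cos\ux}{\sin\ux}$. As $S_x^*S_x=I$, we have $\|X\|\le1$. For $\mu\in H$ and $f\in C(A_0)$ define
\begin{equation}\label{defT}
T_yf(x)=\frac1{\kappa_\mu}\int_{D_q}\int_{U_q}f\bigl(\theta(X(x,y,v,w))\bigr)\,\Delta(I-w^*w)^{\mu-\gamma}\,dv\,dw .
\end{equation}
Here $U_q$ may be replaced by $U_0(q,\FF)$. Indeed, the groups differ only for $\FF=\RR$. In that case, multiplying both $v$ and $w$ from the left by $\diag(-1,1,\dots,1)$ exchanges the two components of $U_q$ and does not change $\theta(X)$. Since $X(0,y,v,w)=v\cos\uy$, we have
\begin{equation}\label{origin}
T_yf(0)=f(y).
\end{equation}

\begin{lemma}\label{symmetric}
If $\mu\in H$ is real, then $\langle T_yf,g\rangle_\mu=\langle f,T_yg\rangle_\mu$ for all $f,g\in C(A_0)$.
\end{lemma}

\begin{proof}
On the ball $B=\{(a,b)\in M_q(\FF)^2:aa^*+bb^*<I\}$ consider
\[
\Lambda(f,g)=\int_Bf\bigl(\theta(a\cos\uy-b\sin\uy)\bigr)\,\overline{g(\theta(a))}\;\Delta(I-aa^*-bb^*)^{\mu-\gamma}\,da\,db .
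\]
The map
\[
(a,b)\longmapsto(a,b)\begin{pmatrix}\cos\uy&-\sin\uy\\-\sin\uy&-\cos\uy\end{pmatrix}
\]
is given by a real symmetric orthogonal matrix. So it is an involution which preserves $aa^*+bb^*$ and Lebesgue measure. It exchanges $a$ with $a\cos\uy-b\sin\uy$, whence $\Lambda(f,g)=\overline{\Lambda(g,f)}$.

Now write $a=u\cos\ux\;v$ as in \eqref{svd}, and in the integral over $b$ substitute $b=u\sin\ux\;w$. Then $db=\prod_k(\sin x_k)^{dq}\,dw$ and
\begin{align*}
a\cos\uy-b\sin\uy&=u\,X(x,y,v,w),\\
I-aa^*-bb^*&=u\sin\ux\,(I-ww^*)\sin\ux\;u^* .
\end{align*}
Thus $w$ runs through $D_q$, the variable $u$ drops out, and each $\sin x_k$ occurs with the exponent
\[
1+dq+2(\mu-\gamma)=2\mu-dq+d-1 .
\]
This is the exponent in \eqref{weight}. Hence the integral converges absolutely and $\Lambda(f,g)=C\kappa_\mu\langle T_yf,g\rangle_\mu$, which proves the lemma.
\end{proof}

\begin{lemma}\label{triangular}
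For every $\lambda\in P^+$, the operator $T_y$ maps $\cT_\lambda^W$ into itself.
\end{lemma}

\begin{proof}
For $X\in M_q(\FF)$ with rows $X_1,\dots,X_q$, let $s_j(X)$ be the $j$-th elementary symmetric function of the eigenvalues of $X^*X$. Then $s_j(X)$ is a sum of terms
\begin{equation}\label{rows}
Q_1(X_{k_1})\cdots Q_j(X_{k_j}),\qquad k_1<\dots<k_j,
\end{equation}
with real quadratic forms $Q_1,\dots,Q_j$ on $\FF^q\cong\RR^{dq}$. Over $\RR$ and $\CC$ this follows from the Cauchy-Binet formula, and here is an argument for all three fields. With $G=I+\sum_{l\ne k}X_l^*X_l$ we have
\[
\sum_{j=0}^qs_j(X)=\Delta(G+X_k^*X_k)=\Delta(G)\bigl(1+|X_kG^{-1/2}|^2\bigr).
\]
In each row separately, this function thus lies in the finite-dimensional space $\mathcal Q$ spanned by $1$ and the quadratic forms. By interpolation in one row after another, it lies in $\mathcal Q^{\otimes q}$. Taking the homogeneous part of degree $2j$ gives \eqref{rows}.

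Now fix $y,v,w$ and let $X=X(x,y,v,w)$. Its $k$-th row is a combination of two fixed rows with coefficients $\cos x_k$ and $\sin x_k$. A quadratic form in this row is therefore a combination of $1$ and $e^{\pm2ix_k}$. By \eqref{rows}, every frequency of $x\mapsto s_j(X)$ has at most $j$ nonzero entries, each equal to $\pm2$. So this function belongs to $\cT_{\varpi_j}$, where $\varpi_j=2(e_1+\dots+e_j)$.

Each $\nu\in P^+$ has the form $\sum_jn_j\varpi_j$ with integers $n_j\ge0$. Put
\[
E_\nu(x)=\prod_{j=1}^qs_j(\cos\ux)^{n_j}.
\]
By \eqref{additive}, the function
\begin{equation}\label{integrand}
x\longmapsto E_\nu(\theta(X))=\prod_{j=1}^qs_j(X)^{n_j}
\end{equation}
belongs to $\cT_\nu$. The case $y=0$, $v=I$ shows that $E_\nu\in\cT_\nu^W$. The coefficient of $M_\nu$ in $E_\nu$ is positive, because $\cos^2t=\frac14(e^{2it}+2+e^{-2it})$ has positive coefficients. Hence the $E_\nu$ with $\nu\preceq\lambda$ form a basis of $\cT_\lambda^W$. The finitely many Fourier coefficients of \eqref{integrand} are polynomials in $(v,w)$, so integration gives $T_yE_\nu\in\cT_\nu\subseteq\cT_\lambda$.

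It remains to see that $T_yE_\nu$ is $W$-invariant. A sign change of $x_k$ is undone in \eqref{defT} by a sign change of the $k$-th row of $w$. Applying the same permutation to the $x_k$ and to the rows of $v$ and $w$ only permutes the rows of $X$. These substitutions preserve the measure in \eqref{defT}, and the proof is complete.
\end{proof}

We can now prove the theorem of Remling and R\"osler.

\begin{theorem}\label{main}
Let $\mu\in\CC$ with $\Re\mu>\gamma-1$, and let $\lambda\in P^+$. Then for all $x,y\in\RR^q$,
\begin{multline}\label{product}
R_\lambda^\mu(x)R_\lambda^\mu(y)=\frac1{\kappa_\mu}\int_{D_q}\int_{U_0(q,\FF)}
R_\lambda^\mu\bigl(\theta(\cos\ux\;v\cos\uy-\sin\ux\;w\sin\uy)\bigr)\\
\cdot\Delta(I-w^*w)^{\mu-\gamma}\,dv\,dw .
\end{multline}
\end{theorem}

\begin{proof}
First let $\mu$ be real. By Lemma \ref{triangular}, $T_y$ preserves $\cT_\lambda^W$ and its hyperplane $\sum_{\nu\prec\lambda}\cT_\nu^W$. By Lemma \ref{symmetric}, it also preserves the line in $\cT_\lambda^W$ orthogonal to this hyperplane, which is $\CC P_\lambda^\mu$. Thus $T_yP_\lambda^\mu=c(y)P_\lambda^\mu$ for some number $c(y)$, and \eqref{origin} gives
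\[
P_\lambda^\mu(y)=c(y)P_\lambda^\mu(0)\qquad\text{for all }y.
\]
As $P_\lambda^\mu$ is not identically zero, $P_\lambda^\mu(0)\ne0$ and $c(y)=R_\lambda^\mu(y)$. This proves \eqref{product}.

We pass to complex $\mu$. The integrals $\langle M_\nu,M_{\nu'}\rangle_\mu$ and $T_yM_\nu(x)$ are holomorphic in $\mu\in H$. By Cramer's rule, the coefficients of $P_\lambda^\mu$, and hence those of $R_\lambda^\mu$, extend meromorphically to $H$. By the identity theorem, \eqref{product} holds away from their poles. Suppose that the $\cT_\lambda^W$-valued function $\mu\mapsto R_\lambda^\mu$ has a pole of order $n\ge1$ at $\mu_0\in H$, with leading coefficient $L\ne0$. Multiplying \eqref{product} by $(\mu-\mu_0)^{2n}$ and letting $\mu\to\mu_0$, we get $L(x)L(y)=0$ for all $x,y$, which is absurd. So there are no poles, and \eqref{product} holds on all of $H$.
\end{proof}

\begin{remark}
For $\mu=pd/2$ with an integer $p\ge2q$, the measure on $B$ in Lemma \ref{symmetric} is, up to a constant, the distribution of a $q\times2q$ corner of a Haar distributed matrix in $U(p+q,\FF)$. This explains the choice of $B$, but is not used above. The point is that the symmetry of this measure is visible for every $\mu$.
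\end{remark}

\section{The rank one case}\label{sec_rankone}

For $q=1$, the measure \eqref{weight} is $\sin^{2\alpha+1}x\,\cos^{2\beta+1}x\,dx$ with $\alpha=\mu-1$ and $\beta=\frac d2-1$. So $R_{2n}^\mu$ is the normalized Jacobi polynomial of degree $n$ and indices $(\alpha,\beta)$ in the variable $\cos2x$, and \eqref{product} is Koornwinder's formula \cite{Ko} for these indices. Lemma \ref{triangular} then says that $T_y$ does not raise the degree, and our proof reduces essentially to that of \cite{CGL}, where $\beta$ may vary continuously as well. For $q\ge2$ the degree is not enough, since several polynomials $R_\lambda^\mu$ share the same degree. The additional information comes from \eqref{rows}, where no row is used twice.

\section{Hypergroups on the alcove}\label{sec_hyper}

We finally derive the hypergroup structure of \cite[Section 6]{RR}, again without reference to the Grassmannians. Let $\mu>\gamma-1$ be real. For $f\in C(A_0)$, the function $(x,y)\mapsto T_yf(x)$ is continuous. Therefore
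\[
(\sigma*_\mu\tau)(f)=\int_{A_0}\int_{A_0}T_yf(x)\,d\sigma(x)\,d\tau(y)
\]
defines a bilinear product of bounded Borel measures on $A_0$. It preserves probability measures and is weakly continuous on positive measures. Such a product is a commutative hypergroup in the sense of \cite{J}, with neutral element $0$ and the identity as involution, if the following conditions hold:
\begin{enumerate}
\item it is commutative and associative, with unit $\delta_0$;
\item $\supp(\delta_x*_\mu\delta_y)$ is continuous in $(x,y)$ for the Michael topology, which on a compact metric space is that of the Hausdorff metric;
\item $0\in\supp(\delta_x*_\mu\delta_y)$ if and only if $x=y$.
\end{enumerate}
Its dual space consists of the nonzero real $\varphi\in C(A_0)$ with $T_y\varphi=\varphi(y)\varphi$ for all $y$.

\begin{theorem}
The product $*_\mu$ makes $A_0$ a commutative hypergroup with neutral element $0$ and the identity as involution. The measure $\omega_\mu$ is a Haar measure, and the dual space is $\{R_\lambda^\mu:\lambda\in P^+\}$.
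\end{theorem}

\begin{proof}
(1) The $R_\lambda^\mu$ have the same span as the $E_\nu$, namely the symmetric polynomials in $\cos^2x_1,\dots,\cos^2x_q$. By the Stone-Weierstrass theorem, a measure on $A_0$ is therefore determined by its values on the $R_\lambda^\mu$. Theorem \ref{main} gives
\[
(\sigma*_\mu\tau)(R_\lambda^\mu)=\sigma(R_\lambda^\mu)\,\tau(R_\lambda^\mu).
\]
Together with $\delta_0(R_\lambda^\mu)=1$, this proves (1).

(2) The support of $\delta_x*_\mu\delta_y$ is the image of the compact set $U_q\times\overline{D_q}$ under $\theta(X(x,y,\cdot,\cdot))$. So (2) follows from the uniform continuity of $\theta\circ X$.

(3) We have $\theta(X)=0$ exactly when $X$ is unitary. If $x=y$, this happens for $v=I$, $w=-I$. Conversely, let $X=X(x,y,v,w)$ be unitary. By \eqref{defX}, $X=S_x^*N$ with the contraction $N=\diag(v,-w)S_y$. Hence
\[
(N-S_xX)^*(N-S_xX)=N^*N-X^*X\le0,
\]
and so $N=S_xX$. The upper block of this equation is $v\cos\uy=\cos\ux\;X$. Applying $\theta$ gives $y=x$.

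The measure $\omega_\mu$ is a Haar measure because $\langle T_yf,1\rangle_\mu=\langle f,T_y1\rangle_\mu=\langle f,1\rangle_\mu$. The number $R_\lambda^\mu(y)$ is an eigenvalue of the symmetric operator $T_y$ and hence real, so $R_\lambda^\mu$ lies in the dual space. If $\varphi$ is any element of the dual space, then by density $\langle\varphi,R_\lambda^\mu\rangle_\mu\ne0$ for some $\lambda$. Now
\[
\varphi(y)\langle\varphi,R_\lambda^\mu\rangle_\mu=\langle T_y\varphi,R_\lambda^\mu\rangle_\mu=\langle\varphi,T_yR_\lambda^\mu\rangle_\mu=R_\lambda^\mu(y)\langle\varphi,R_\lambda^\mu\rangle_\mu
\]
shows that $\varphi=R_\lambda^\mu$.
\end{proof}

\end{document}
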